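\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=1.2in, bottom=1.2in, left=1in, right=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ar}{\mathcal{R}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\ale}{$\aleph_0$-categorical}

\title{$\aleph_0$-categoricity in varieties of semigroups}
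\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the varieties of semigroups whose \ale\ members can be listed. In any variety, either these members are all rectangular abelian groups, or they all satisfy $xy=xz$, or they all satisfy $yx=zx$, or there are $2^{\aleph_0}$ of them. In the first three cases we classify them. The main step shows that the countable direct power of any non-abelian finite group has $2^{\aleph_0}$ non-isomorphic \ale\ subgroups. This rests on a construction of $2^{\aleph_0}$ \ale\ Boolean algebras with a distinguished subalgebra. As corollaries, there are $2^{\aleph_0}$ \ale\ distributive lattices, and $2^{\aleph_0}$ \ale\ semiprimitive rings.
\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{\ale} when it is, up to isomorphism, the only countable model of its first-order theory. For an algebraist the working definition is supplied by the following theorem of Engeler, Ryll-Nardzewski and Svenonius \cite[Section 7.3]{Hodges}, which we abbreviate to RNT.

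\begin{theorem}[RNT]
A countable structure $M$ is \ale\ precisely when, for every $n\in\N$, the set $M^n$ is a union of finitely many orbits of $\Aut M$.
\end{theorem}

The basic problem is to find the \ale\ members of a given class of algebras. It has been solved for abelian groups by Rosenstein \cite{Ros}, and for unital rings without nilpotent elements by Macintyre and Rosenstein \cite{MR}. Pal'chunov \cite{Pal} solved it for Boolean algebras with finitely many distinguished ideals, and showed that the resulting theories are finitely axiomatisable. Schmerl \cite{Schmerl} proved finite axiomatisability for \ale\ distributive lattices of finite breadth. For semigroups the problem was taken up by Gould and Quinn-Gregson \cite{GQ} and continued by Quinn-Gregson \cite{Q1}. They treat Brandt semigroups, primitive inverse semigroups, orthodox completely 0-simple semigroups and certain $E$-unitary inverse semigroups, in terms of the groups and other ingredients involved.

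When the \ale\ members of a class are described by finite data, there are only countably many of them. This is not always the case. Henson \cite{Henson} found $2^{\aleph_0}$ \ale\ directed graphs, and Saracino and Wood \cite{SW} found as many nilpotent groups of class 2 and exponent 4 (see also \cite{CSW}). Our aim is to locate the boundary between the two behaviours, for all varieties of semigroups at once.

An \ale\ semigroup is locally finite \cite[Corollary 7.3.2]{Hodges}, so only the finite members of a variety matter. We therefore work with an arbitrary \emph{pseudovariety} $\V$, that is, a class of finite semigroups closed under subsemigroups, homomorphic images and finite direct products. A \emph{$\V$-semigroup} is a semigroup all of whose finitely generated subsemigroups lie in $\V$. If $\V$ consists of the finite members of a variety, then the \ale\ $\V$-semigroups are exactly the \ale\ members of that variety. A \emph{rectangular abelian group} is a direct product $L\times G\times R$ of a left zero semigroup, an abelian group and a right zero semigroup.

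\begin{theorem}\label{main}
The following are equivalent for a pseudovariety $\V$ of semigroups:
\begin{enumerate}
\item there are fewer than $2^{\aleph_0}$ \ale\ $\V$-semigroups, up to isomorphism;
\item there are only countably many;
\item every \ale\ $\V$-semigroup has a decidable theory;
\item $\V$ consists of rectangular abelian groups, or $\V$ satisfies $xy=xz$, or $\V$ satisfies $yx=zx$.
\end{enumerate}
When these conditions hold, the \ale\ $\V$-semigroups are described by Propositions~\ref{tame1} and~\ref{tame2}.
\end{theorem}

The difficulty lies in the maximal subgroups. The earlier uncountable families of groups known to us come from non-abelian nilpotent groups, and there are none of these in the variety generated by the symmetric group of degree 3. The natural \ale\ groups in that variety are built from Boolean powers, and the results of \cite{MR,Pal} might suggest that they can be listed. They cannot.

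\begin{theorem}\label{groups}
If $G$ is a non-abelian finite group, then the direct power $G^{\N}$ has $2^{\aleph_0}$ pairwise non-isomorphic \ale\ subgroups.
\end{theorem}

Thus Rosenstein's list of abelian groups has no countable extension covering a variety with even one non-abelian finite member. We deduce Theorem~\ref{groups} from a result on \emph{Boolean pairs}, that is, Boolean algebras with a distinguished subalgebra.

\begin{theorem}\label{pairs}
There are $2^{\aleph_0}$ pairwise non-isomorphic \ale\ Boolean pairs.
\end{theorem}

Boolean pairs have a parallel role in the study of decidable varieties. Their common theory is undecidable \cite{Rubin}, and the idea of coding them in subalgebras of Boolean powers belongs to that subject: see Burris and McKenzie \cite{BM} and, for varieties of groups, Zamyatin \cite{Zam}. Those results concern the theory of a whole class, and do not count its \ale\ members. To construct our pairs we use the projective Fra\"iss\'e method of Irwin and Solecki \cite{IS}, in the categorical form of Kubi\'s \cite{Kubis}. The new ingredient is the finite structures to which it is applied. The boundary of a simplex with $n$ vertices has the same image as the full simplex under every colouring with fewer than $n$ colours. We may therefore permit or forbid such a boundary, for each $n$ separately, while keeping the number of orbits on $k$-tuples finite for every $k$.

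In Section~\ref{sec:tame} we classify the \ale\ semigroups arising in condition (4). Section~\ref{sec:pairs} contains the proof of Theorem~\ref{pairs}. We transfer it to groups in Section~\ref{sec:groups} and to other semigroups in Section~\ref{sec:semigroups}, and we prove Theorem~\ref{main} in Section~\ref{sec:main}. Finally, Section~\ref{sec:last} gives $2^{\aleph_0}$ \ale\ semiprimitive rings, and $2^{\aleph_0}$ \ale\ groups which are all extensions of the same two Boolean powers of simple groups.

We write $\N=\{1,2,\dots\}$, regard finite sets as countable, and write maps on the left. For a space $X$ and a finite discrete set $T$, we let $\C(X,T)$ denote the set of continuous maps from $X$ to $T$. It carries the pointwise operations when $T$ is an algebra. Background on semigroups may be found in \cite{Howie}.

\section{Two classes of \ale\ semigroups}\label{sec:tame}

We begin with the cases in which a classification is available.

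\begin{proposition}\label{tame1}
Let $S$ be a countable semigroup whose finitely generated subsemigroups are finite rectangular abelian groups. Then $S$ is a rectangular abelian group $L\times G\times R$, and it is \ale\ if and only if $G$ has finite exponent. In that case $S$ is determined by $|L|$, $|R|$ and the multiplicities in $G$ of finitely many cyclic groups of prime power order.
\end{proposition}

\begin{proof}
Any two elements lie in a finite simple subsemigroup, so $S$ is simple and periodic, hence completely simple. Its idempotents form a subsemigroup, so a normalised sandwich matrix for $S$ has only identity entries. Thus $S\cong L\times G\times R$ for a group $G$, which is abelian because its finitely generated subgroups are.

Elements of different orders lie in different orbits, so finite exponent is necessary for $\aleph_0$-categoricity. If $G$ has finite exponent, then it is a direct sum of cyclic groups and is \ale\ \cite[Theorem 2]{Ros}. The group $\Sym L\times\Aut G\times\Sym R$ then has finitely many orbits on each $S^n$.
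\end{proof}

Suppose next that $S$ satisfies $xy=xz$. Then $xy=x^2$, and every square is idempotent. Hence $S$ is partitioned into the \emph{fibres} $S_e=\{x:x^2=e\}$, where $e$ runs over the idempotents, and $e\in S_e$. The isomorphisms between two such semigroups are the bijections which match fibres with fibres and idempotents with idempotents.

\begin{proposition}\label{tame2}
A countable semigroup $S$ satisfying $xy=xz$ is \ale\ if and only if its fibres have only finitely many different cardinalities. It is determined by the number of fibres of each cardinality. The dual statement holds for $yx=zx$.
\end{proposition}

\begin{proof}
Idempotents whose fibres have different cardinalities lie in different orbits. Conversely, the orbit of $(a_1,\dots,a_n)$ is determined by the cardinalities of the fibres of the $a_i$, together with the equalities that hold among $a_1,\dots,a_n,a_1^2,\dots,a_n^2$.
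\end{proof}

\begin{corollary}\label{decidable}
The \ale\ semigroups of Propositions~\ref{tame1} and~\ref{tame2} have decidable theories.
\end{corollary}

\begin{proof}
A complete theory with a computable set of axioms is decidable. Each semigroup of Proposition~\ref{tame2} is axiomatised by its defining identity and a computable set of sentences recording its finitely many invariants. This covers left and right zero semigroups. The same holds for an abelian group of finite exponent, using the Szmielew invariants \cite[Appendix A.2]{Hodges}. Finally, decidability passes to finite direct products by the Feferman--Vaught Theorem \cite[Section 9.6]{Hodges}.
\end{proof}

\section{Building \ale\ Boolean pairs}\label{sec:pairs}

Fix a set $\Sigma\subseteq\{3,4,5,\dots\}$. We shall construct an \ale\ Boolean pair from which $\Sigma$ can be recovered. By a \emph{complex} on a finite set we mean a family of non-empty subsets which contains every singleton and is closed under taking non-empty subsets.

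\begin{definition}\label{system}
A \emph{system} is a finite set $A$ equipped with:
\begin{enumerate}
\item a partition into non-empty \emph{blocks}, one of which is distinguished as the \emph{core} $A^\circ$, the others being called \emph{outer};
\item complexes $K(A)\subseteq L(A)$ on $A^\circ$ such that, for each $\sigma\in L(A)\setminus K(A)$, we have $|\sigma|\in\Sigma$ and every non-empty proper subset of $\sigma$ lies in $K(A)$.
\end{enumerate}
An \emph{arrow} $f:A\to C$ between systems is a surjection such that:
\begin{enumerate}[label=(\alph*)]
\item $f(A^\circ)=C^\circ$, and $\sigma\mapsto f(\sigma)$ maps $K(A)$ onto $K(C)$ and $L(A)$ onto $L(C)$;
\item the image of each outer block of $A$ is an outer block of $C$ or a member of $K(C)$.
\end{enumerate}
\end{definition}

Arrows are closed under composition and send blocks into blocks. Every outer block of $C$ is the image of an outer block of $A$. Every system has a unique arrow to the one-point system. We shall also make repeated use of the following consequence of (2):
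\begin{equation}\label{collapse}
\text{if $\sigma\in L(A)$ and a map $c$ is not injective on $\sigma$, then $c(\sigma)=c(\sigma')$ for some $\sigma'\in K(A)$.}
\end{equation}

\begin{lemma}\label{bounded}
Let $A$ be a system and let $c:A\to T$ be a map to a set with $k$ elements. Then $c$ factors through an arrow $f:A\to C$ with $|C|\leq k+k2^k$.
\end{lemma}

\begin{proof}
Take $C^\circ=c(A^\circ)$, and let $K(C)$ and $L(C)$ be the images of $K(A)$ and $L(A)$. These are complexes. By \eqref{collapse}, a member of $L(C)\setminus K(C)$ is a bijective image of a member of $L(A)\setminus K(A)$, so condition (2) holds.

For each subset $U$ of $T$ that is the image of an outer block of $A$, give $C$ the outer block $\{U\}\times U$. Put $f(a)=c(a)$ for $a\in A^\circ$, and $f(a)=(c(H),c(a))$ for $a$ in an outer block $H$. Then $f$ is an arrow through which $c$ factors.
\end{proof}

Call a system $E$ \emph{split} if $L(E)$ contains every non-empty subset of $E^\circ$ all of whose two-element subsets lie in $K(E)$.

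\begin{lemma}\label{amalgam}
For any arrows $f:A\to C$ and $f':A'\to C$ there are a split system $E$ and arrows $g:E\to A$ and $g':E\to A'$ with $fg=f'g'$.
\end{lemma}

\begin{proof}
The core of $E$ will be a disjoint union of \emph{pieces}, one for each member of $L(A)$ and one for each member of $L(A')$.

Given $\sigma\in L(A)$, choose $\tau\in L(A')$ with $f'(\tau)=f(\sigma)$, taking $\tau\in K(A')$ whenever $f(\sigma)\in K(C)$. Choose a map $h:\sigma\to\tau$ with $f'h=f$ on $\sigma$. The piece for $\sigma$ is a copy of $\sigma$, on which $g$ is the inclusion and $g'$ is $h$. Place all non-empty subsets of this piece in $L(E)$. Place them also in $K(E)$, except that the whole piece is omitted when $\sigma\notin K(A)$.

On this piece both maps send members of $L(E)$ into the appropriate complex $L$, and $g$ sends members of $K(E)$ into $K(A)$. We check that $g'$ sends members of $K(E)$ into $K(A')$. This is clear if $f(\sigma)\in K(C)$. Otherwise $\sigma\notin K(A)$, and $f$ is injective on $\sigma$ by \eqref{collapse}. Then $h$ is injective, so it sends non-empty proper subsets of $\sigma$ to proper subsets of $\tau$, and these lie in $K(A')$.

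The pieces for the members of $L(A')$ are defined symmetrically. Condition (2) holds for $E$. Both $g$ and $g'$ satisfy (a), since every member of $L(A)$ or $L(A')$ has its own piece. Moreover $E$ is split, because two points forming a member of $K(E)$ lie in the same piece.

It remains to add outer blocks. For each outer block $H$ of $A$ there is a set $H'$, either an outer block of $A'$ or a member of $K(A')$, with $f'(H')=f(H)$. Give $E$, as a new outer block, a copy of
\[
\{(a,a')\in H\times H':f(a)=f'(a')\}.
\]
Let $g$ and $g'$ act on it as the projections, whose images are $H$ and $H'$. Do the same for each outer block of $A'$. Now $g$ and $g'$ are surjective and satisfy (b), and $fg=f'g'$.
\end{proof}

Up to isomorphism there are only countably many systems and arrows. Starting from the one-point system $A_1$, we may therefore build a sequence of arrows $A_1\leftarrow A_2\leftarrow\cdots$, with composites $p^m_n:A_m\to A_n$, having the following property:
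\begin{equation}\label{ext}
\text{for every arrow $f:C\to A_n$ there are $m>n$ and an arrow $g:A_m\to C$ with $fg=p^m_n$.}
\end{equation}
Indeed, we attend to each such $f$ at some stage $j\geq n$, obtaining $A_{j+1}$ by applying Lemma~\ref{amalgam} to $f$ and $p^j_n$.

Let $X$ be the inverse limit of the sets $A_n$, with projections $p_n:X\to A_n$. Let $Z$ be the inverse limit of their sets of blocks, and write $z_n$ for the block of $A_n$ determined by $z\in Z$. Both are compact, metrisable and zero-dimensional, and there is a natural continuous surjection $\pi:X\to Z$. The sequence of cores is a point of $Z$, which we denote by $\infty$. Define
\[
B=\{U\subseteq X:U\text{ is clopen}\},\qquad B_0=\{\pi^{-1}(W):W\subseteq Z\text{ is clopen}\}.
\]
Then $(B,B_0)$ is a countable Boolean pair, and $B_0$ consists of the preimages of unions of blocks under the maps $p_n$. We regard $\Phi=\Aut(B,B_0)$ as a group of homeomorphisms of $X$. All of these objects depend on $\Sigma$.

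\begin{proposition}\label{oligo}
For each finite set $T$, the group $\Phi$ has finitely many orbits on $\C(X,T)$. In particular, $(B,B_0)$ is \ale.
\end{proposition}

\begin{proof}
We first show that, for any arrows $f:A_m\to C$ and $f':A_n\to C$, there is $\phi\in\Phi$ with $fp_m=f'p_n\phi$. Put $n_0=n$. By Lemma~\ref{amalgam} and \eqref{ext} there is an arrow $h_1:A_{m_1}\to A_{n_0}$ with $f'h_1=fp^{m_1}_m$. Repeated use of \eqref{ext} gives increasing sequences $(m_i)$, $(n_i)$ and arrows
\[
k_i:A_{n_i}\to A_{m_i},\qquad h_{i+1}:A_{m_{i+1}}\to A_{n_i}
\]
with $h_ik_i=p^{n_i}_{n_{i-1}}$ and $k_ih_{i+1}=p^{m_{i+1}}_{m_i}$. The $h_i$ induce a continuous map $\phi:X\to X$, and the $k_i$ induce its inverse. The preimage of a union of blocks under an arrow is a union of blocks. Hence $\phi\in\Phi$, and it has the required property.

Any $c\in\C(X,T)$ factors through some $p_m$. By Lemma~\ref{bounded} we can write $c=dfp_m$, where $f:A_m\to C$ is an arrow, $d:C\to T$ is a map, and $|C|$ is bounded in terms of $|T|$. There are finitely many pairs $(C,d)$, up to isomorphism. By the previous paragraph, maps giving the same pair lie in the same orbit. For the last statement, identify $B^n$ with $\C(X,\{0,1\}^n)$ and apply the RNT.
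\end{proof}

The complexes are not part of the signature of $(B,B_0)$. We now show that they leave a trace, through the way in which the fibres of $\pi$ approach the fibre over $\infty$.

\begin{lemma}\label{outer}
\begin{enumerate}
\item If $z\in Z$ and $z_m$ is an outer block, then $p_m(\pi^{-1}(z))=z_m$.
\item If $\sigma$ is an outer block of $A_n$ or a member of $K(A_n)$, then for some $m>n$ there are two distinct outer blocks of $A_m$ with image $\sigma$ in $A_n$.
\item Neither $X$ nor $Z$ has an isolated point.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), each $z_j$ with $j\geq m$ is outer, and $z_{j+1}$ maps onto $z_j$ by (b). So every point of $z_m$ lifts to $\pi^{-1}(z)$. For (2), adjoin two copies of $\sigma$ to $A_n$ as new outer blocks, and apply \eqref{ext} to the evident arrow from this system to $A_n$. Every point of $A_n$ lies in some $\sigma$ as in (2). Hence every point and every block of $A_n$ has at least two preimages at a later stage, which gives (3).
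\end{proof}

\begin{definition}
A non-empty finite subset $F$ of $X$ is \emph{linked} if $\bigcap_{x\in F}\pi(U_x)$ has non-empty interior for every choice of neighbourhoods $U_x$ of the points $x\in F$. It is \emph{hollow} if it is not linked, but all of its non-empty proper subsets are.
\end{definition}

\begin{lemma}\label{linked}
Let $F$ be a non-empty finite subset of $X$.
\begin{enumerate}
\item If $|\pi(F)|>1$, then $F$ is not linked.
\item If $\pi(F)=\{z\}$ with $z\neq\infty$, then $F$ is linked.
\item If $\pi(F)=\{\infty\}$, then $F$ is linked if and only if $p_n(F)\in K(A_n)$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $Z$ is Hausdorff. Put
\[
W_n=\{z\in Z:p_n(F)\subseteq p_n(\pi^{-1}(z))\}.
\]
This is the intersection $\bigcap_{x\in F}\pi(U_x)$ for the basic neighbourhoods $U_x=p_n^{-1}(p_n(x))$. The sets $W_n$ decrease, and $F$ is linked exactly when each has non-empty interior.

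In (2), the block $z_n$ is outer for all large $n$. By Lemma~\ref{outer}(1), $W_n$ then contains the open set $\{z':z'_n=z_n\}$.

For (3), suppose that $p_n(F)\in K(A_n)$. By Lemma~\ref{outer}(2), it is the image of an outer block $H$ of some $A_m$. Then $W_n$ contains the non-empty open set $\{z:z_m=H\}$. Conversely, suppose that $W_n$ has non-empty interior. By Lemma~\ref{outer}(3) it contains some $z\neq\infty$. Choose $m>n$ with $z_m$ outer. The image of $z_m$ in $A_n$ contains $p_n(F)$, which lies in the core. By (b) this image belongs to $K(A_n)$, and hence so does $p_n(F)$.
\end{proof}

\begin{proposition}\label{recover}
Let $r\geq3$. Then $X$ has a hollow subset with $r$ elements if and only if $r\in\Sigma$.
\end{proposition}

\begin{proof}
Let $r\in\Sigma$. Let $C$ be the system consisting only of a core with $r$ points, in which $L(C)$ contains all non-empty subsets and $K(C)$ only the proper ones. Applying \eqref{ext} to $C\to A_1$ gives an arrow $A_m\to C$. Choose $\sigma_m\in L(A_m)$ with image $C$, and inductively choose $\sigma_{j+1}\in L(A_{j+1})$ with image $\sigma_j$. Since $C\notin K(C)$, no $\sigma_j$ lies in $K(A_j)$, and by \eqref{collapse} each maps bijectively onto $C$. Their inverse limit is an $r$-element subset of $\pi^{-1}(\infty)$. It is hollow by Lemma~\ref{linked}(3).

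Conversely, let $F$ be hollow with $|F|=r$. As $r\geq 3$, its two-element subsets are linked, so $\pi(F)$ is a single point. This point is $\infty$, by Lemma~\ref{linked}(2). For large $n$ we thus have $|p_n(F)|=r$ and $p_n(F)\notin K(A_n)$. Lemma~\ref{amalgam}, applied to two identity arrows, gives an arrow $f:E\to A_n$ with $E$ split. Take $g:A_m\to E$ as in \eqref{ext}, and put $\sigma=gp_m(F)$. Then $|\sigma|=r$ and $\sigma\notin K(E)$, because $f(\sigma)=p_n(F)$. Its two-element subsets lie in $K(E)$, by Lemma~\ref{linked}(3). As $E$ is split, $\sigma\in L(E)\setminus K(E)$, and so $r\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pairs}]
Each pair $(B,B_0)$ is \ale\ by Proposition~\ref{oligo}. By Stone duality it determines the map $\pi:X\to Z$, up to homeomorphisms of $X$ and $Z$. By Proposition~\ref{recover} it therefore determines $\Sigma$.
\end{proof}

We end the section by fixing the way in which these pairs will be used.

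\begin{definition}
Suppose that for each $\Sigma$ we are given a structure $M_\Sigma$, in a fixed finite signature, together with a finite tuple of its elements, called the \emph{parameters}. The family is an \emph{encoding} if:
\begin{enumerate}[label=(E\arabic*)]
\item the underlying set of $M_\Sigma$ is a $\Phi$-invariant subset of $\C(X,T)$ for some finite $T$, and $\Phi$ acts on $M_\Sigma$ by automorphisms;
\item the isomorphism type of $M_\Sigma$, with its parameters named, determines that of $(B,B_0)$.
\end{enumerate}
\end{definition}

The sets allowed in (E1) include $B$, $B_0$ and all finite sets, the last as sets of constant maps. They are closed under finite products, finite disjoint unions and invariant subsets. For this reason (E1) will be evident in Sections~\ref{sec:groups} and~\ref{sec:semigroups}.

\begin{corollary}\label{encode}
The structures in an encoding are \ale, and they fall into $2^{\aleph_0}$ isomorphism classes.
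\end{corollary}

\begin{proof}
The first statement follows from Proposition~\ref{oligo} and the RNT, since $\C(X,T)^n=\C(X,T^n)$. A countable structure has only countably many finite tuples. By (E2) and Proposition~\ref{recover}, it is therefore isomorphic to $M_\Sigma$ for only countably many $\Sigma$.
\end{proof}

\begin{lemma}\label{disjoint}
Let $P,Q,Q_0$ be sets, and let $s$ be a map on their union with $s(P)=s(Q)=B$ and $s(Q_0)=B_0$. Then $(B,B_0)$ is determined by these three sets and the relation
\[
s(u)\cap s(v)=\emptyset\qquad(u\in P,\ v\in Q\cup Q_0).
\]
\end{lemma}

\begin{proof}
We have $s(v)\subseteq s(v')$ if and only if every $u\in P$ related to $v'$ is related to $v$. This recovers $B$ as an ordered set, together with its subset $B_0$.
\end{proof}

\section{Building \ale\ groups: subgroups of Boolean powers}\label{sec:groups}

Call a map from $X$ to a finite set \emph{$B_0$-measurable} if the preimage of each point lies in $B_0$. In a group we write $[x,y]=x^{-1}y^{-1}xy$.

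\begin{proof}[Proof of Theorem~\ref{groups}]
Passing to a subgroup, we may assume that every proper subgroup of $G$ is abelian. Such a group is soluble \cite{MM}, so $G$ has a normal subgroup $N$ of prime index $p$, and $N$ is abelian. Fix an epimorphism $\chi:G\to\mathbb{Z}_p$ with kernel $N$. Choose $a\in G\setminus N$, and choose $b\in N$ not commuting with $a$. Any element outside $N$ generates $G$ together with $N$. Hence
\begin{equation}\label{commute}
\text{for $n\in N$ and $g\in G$:}\qquad[n,g]=1\iff n\in Z(G)\ \text{ or }\ g\in N.
\end{equation}
In particular, $N$ is the centraliser of $b$. Moreover, $n\mapsto[n,a]$ is an endomorphism of $N$. Its image is normalised by $N$ and by $a$, and the quotient of $G$ by this image is abelian. Thus
\begin{equation}\label{derived}
[G,G]=\{[n,a]:n\in N\}.
\end{equation}

Define
\[
\Gamma=\{(f,g)\in\C(X,G)\times\C(X,G):\chi f-\chi g\text{ is $B_0$-measurable}\}.
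\]
This is a $\Phi$-invariant subgroup of $\C(X,G\times G)$ containing the constant maps. Since $X$ has a countable dense subset, $\Gamma$ embeds in $G^{\N}$. By Corollary~\ref{encode} it suffices to verify (E2). As parameters we take the constant maps
\[
a_1=(a,1),\qquad b_1=(b,1),\qquad b_2=(1,b).
\]

For $u=(f,g)\in\Gamma$ put $s(u)=\{x\in X:f(x)\notin N\}$. Taking $f=g$ shows that $s(\Gamma)=B$. Let $\Gamma_0$ be the centraliser of $b_2$ in $\Gamma$. It consists of the pairs $(f,g)$ for which $g$ takes its values in $N$ and $\chi f$ is $B_0$-measurable. Thus $s(\Gamma_0)=B_0$.

We claim that, for $u,v\in\Gamma$, the sets $s(u)$ and $s(v)$ are disjoint if and only if some $w\in\Gamma$ satisfies
\begin{equation}\label{witness}
[w,b_1]=1,\qquad[w,a_1]=[b_1,v],\qquad[w,u]=1.
\end{equation}
Let $f$, $f'$ and $h$ be the first coordinates of $u$, $v$ and $w$. The first two equations say exactly that
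\[
h(x)\in N\quad\text{and}\quad[h(x),a]=[b,f'(x)]\qquad(x\in X).
\]
By \eqref{derived} there is a continuous $h$ with these properties, and then $(h,1)\in\Gamma$. For any such $h$, \eqref{commute} shows that $h(x)\in Z(G)$ if and only if $x\notin s(v)$. Using \eqref{commute} again, $h$ commutes with $f$ if and only if $s(u)\cap s(v)=\emptyset$. So \eqref{witness} forces the two sets to be disjoint, and when they are disjoint it is satisfied by $w=(h,1)$. This proves the claim.

Lemma~\ref{disjoint}, with $P=Q=\Gamma$ and $Q_0=\Gamma_0$, now gives (E2).
\end{proof}

\begin{example}
Take $G$ to be the symmetric group of degree 3. We obtain $2^{\aleph_0}$ \ale\ groups which are residually finite, metabelian and of exponent 6, and in which every nilpotent subgroup is abelian.
\end{example}

\section{Building \ale\ semigroups: semilattices, graphs and inflations}\label{sec:semigroups}

Call a pseudovariety $\V$ \emph{wild} if there are $2^{\aleph_0}$ non-isomorphic \ale\ $\V$-semigroups. We shall use a standard consequence of Birkhoff's theorem: if $T\in\V$, then every semigroup satisfying all the identities of $T$ is a $\V$-semigroup. In particular, by Theorem~\ref{groups}, a pseudovariety containing a non-abelian group is wild.

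\begin{proposition}\label{semilattice}
There are $2^{\aleph_0}$ non-isomorphic \ale\ bounded distributive lattices. Every pseudovariety containing the two-element semilattice is wild.
\end{proposition}

\begin{proof}
Consider the sublattice $D=\{(U,W)\in B\times B_0:U\subseteq W\}$ of $B\times B_0$, with parameter $e=(\emptyset,X)$. The elements above $e$ are the pairs $(U,X)$, and they form a copy of $B$. The complemented elements of $D$ are the pairs $(W,W)$, and their joins with $e$ form the corresponding copy of $B_0$. So we have an encoding. A lattice and its meet semilattice have the same isomorphisms, which gives the second statement.
\end{proof}

In particular, the hypothesis of finite breadth cannot be removed from Schmerl's theorem \cite{Schmerl}.

The next constructions code a bipartite graph in a semigroup. Such codings are familiar: Proposition~\ref{nil} adapts an example in \cite[Section 2]{GQ}, and bipartite graphs are used to study Rees matrix semigroups in \cite{Q1,Q2}. Let $\Delta$ be the bipartite graph with sides $I$ and $\Lambda$, where $I$ is a copy of $B$ and $\Lambda$ is a disjoint union of copies of $B$ and $B_0$. Join $i\in I$ to $\lambda\in\Lambda$ when $i\subseteq\lambda$.

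Ordered by inclusion, the neighbourhoods of the vertices in $\Lambda$ form a copy of $B$. Those which belong to two vertices form the corresponding copy of $B_0$. Hence $\Delta$, with its sides distinguished, determines $(B,B_0)$. The vertex $i_0=\emptyset$ of $I$ is joined to all of $\Lambda$, and a copy $\lambda_0$ of $X$ in $\Lambda$ is joined to all of $I$.

\begin{proposition}\label{nil}
If $\V$ contains a semigroup $T$ with zero such that $T^3=\{0\}\neq T^2$, then $\V$ is wild.
\end{proposition}

\begin{proof}
Let $S=I\cup\Lambda\cup\{e,0\}$. Put $i\lambda=\lambda i=e$ when $i$ and $\lambda$ are joined, and let all other products be $0$. This is a commutative semigroup in which all squares and all products of three elements are $0$. We have $\Lambda=\{t:i_0t\neq0\}$ and $I=\{t:t\lambda_0\neq0\}$. So $S$, with parameters $i_0$ and $\lambda_0$, determines $\Delta$, and we have an encoding.

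It remains to show that each identity $u=v$ of $T$ holds in $S$. This is clear unless one side, say $u$, is a variable $x$ or a product $xy$ of distinct variables. If $u=x$, substitute an element of $T\setminus T^2$ for $x$, and $0$ for the other variables, to see that $v=x$. If $u=xy$, choose values for $x,y$ with non-zero product, and give the other variables the value $0$. This shows that $v$ is a word of length at most 2 in $x$ and $y$. Both letters occur in $v$, since changing the value of either to $0$ changes the value of $u$. Thus $v$ is $xy$ or $yx$, and $u=v$ holds in $S$.
\end{proof}

\begin{proposition}\label{prefix}
If every semigroup satisfying $xyz=xy$ is a $\V$-semigroup, then $\V$ is wild. The same holds for the dual identity.
\end{proposition}

\begin{proof}
Let $W=I\cup\Lambda$ and $S=W\cup(W\times\{0,1\})$. Write $\bar t\in W$ for the vertex underlying $t\in S$. Let each element of $W\times\{0,1\}$ be a left zero. For $w\in W$ and $t\in S$, put $wt=(w,1)$ if $w$ is joined to $\bar t$, and $wt=(w,0)$ otherwise.

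Every product is a left zero, $rt$ depends only on $r$ and $\bar t$, and $\overline{tu}=\bar t$. Hence $(rt)u=rt=r(tu)$ for all $r,t,u\in S$. We recover $W$ as $S\setminus S^2$, and $w,w'\in W$ are joined exactly when $ww'\neq w^2$. The parameter $i_0$ distinguishes the two sides, so we have an encoding.
\end{proof}

Recall that a \emph{rectangular group} is a direct product of a group and a rectangular band.

\begin{proposition}\label{rees}
If $\V$ contains a completely simple semigroup which is not a rectangular group, then $\V$ is wild.
\end{proposition}

\begin{proof}
A normalised sandwich matrix of the given semigroup has an entry $g\neq1$. With $H=\langle g\rangle$, it follows that $\V$ contains the Rees matrix semigroup
\[
T=\mathcal{M}\left[H;\{1,2\},\{1,2\};\begin{pmatrix}1&1\\1&g\end{pmatrix}\right].
\]
Consequently $\V$ contains all finite rectangular bands.

Let $S=\mathcal{M}[H;I,\Lambda;P]$, where $p_{\lambda i}=1$ if $i$ and $\lambda$ are joined, and $p_{\lambda i}=g$ otherwise. Take the parameter $e=(i_0,1,\lambda_0)$. The sets $I$ and $\Lambda$ index the $\ar$-classes and the $\el$-classes of $S$. The idempotents $\ar$-related to $e$ are the elements $(i_0,1,\lambda)$, and those $\el$-related to $e$ are the elements $(i,1,\lambda_0)$. The product $(i_0,1,\lambda)(i,1,\lambda_0)$ equals $e$ exactly when $i$ and $\lambda$ are joined. So we have an encoding.

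To see that $S$ is a $\V$-semigroup, we may replace $I$ and $\Lambda$ by finite subsets. For $\mu\in\Lambda$, let $P^\mu$ agree with $P$ in row $\mu$ and have identity entries elsewhere. Put $S_\mu=\mathcal{M}[H;I,\Lambda;P^\mu]$. Then
\[
(i,h,\lambda)\mapsto\big((\alpha(i),h,\beta(\lambda)),(i,\lambda)\big)
\]
embeds $S_\mu$ in the product of $T$ and the rectangular band $I\times\Lambda$. Here $\alpha$ and $\beta$ take values in $\{1,2\}$, with $\alpha(i)=2$ exactly when $p_{\mu i}=g$, and $\beta(\lambda)=2$ exactly when $\lambda=\mu$. Hence $S_\mu\in\V$. The tuples $((i,h_\mu,\lambda))_{\mu\in\Lambda}$ with common $i$ and $\lambda$ form a subsemigroup of $\prod_\mu S_\mu$. As $H$ is abelian, sending such a tuple to $(i,\prod_\mu h_\mu,\lambda)$ is a homomorphism onto $S$.
\end{proof}

Let $N_2=\{0,n\}$ be the two-element null semigroup. For a subset $D$ of a semigroup $T$, consider the inflation
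\[
T_D=(T\times\{0\})\cup(D\times\{n\}),
\]
a subsemigroup of $T\times N_2$. If $T$ is a group or a rectangular band, then $T_D$ determines $(T,D)$. Indeed, $T\times\{0\}$ is the set of products in $T_D$, and $(d,0)$ is its only member that multiplies on both sides as $(d,n)$ does.

\begin{proposition}\label{inflation}
Suppose that $N_2\in\V$. If $\V$ contains a non-trivial group, or contains both the two-element left zero and right zero semigroups, then $\V$ is wild.
\end{proposition}

\begin{proof}
In the second case, let $T$ be the rectangular band $I\times\Lambda$, and let $D$ be the set of edges of $\Delta$. The semigroups $T_D$ are $\V$-semigroups and form an encoding.

In the first case $\mathbb{Z}_p\in\V$ for some prime $p$. Let $T=T_1\oplus T_2\oplus T_3$, where $T_1$ and $T_2$ are copies of the additive group $\C(X,\mathbb{Z}_p)$, and $T_3$ is a copy of its subgroup of $B_0$-measurable maps. Let $D$ be the set of triples whose three supports are pairwise disjoint. Then $T_D$ is a $\V$-semigroup.

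As parameters take the elements $e_j\in T_j$ with constant value $1$. For any $f\in\C(X,\mathbb{Z}_p)$, the supports of $f$ and $f+1$ cover $X$. It follows that
\[
T_j=\{t\in D:t+e_j\in D\}\qquad(j=1,2,3).
\]
Elements $u\in T_1$ and $v\in T_2\cup T_3$ have disjoint supports if and only if $u+v\in D$. By Lemma~\ref{disjoint} we have an encoding.
\end{proof}

\section{The classification}\label{sec:main}

We now show that the constructions above account for every wild pseudovariety.

\begin{lemma}\label{structure}
Suppose that $\V$ is not wild, and let $S\in\V$ have minimum ideal $K$. Then $K=S^2$ is a rectangular abelian group, and there is a map $a\mapsto a^*$ from $S$ to $K$ with $ab=a^*b^*$ for all $a,b\in S$.
\end{lemma}

\begin{proof}
The ideal $K$ is completely simple. It is a rectangular abelian group by Proposition~\ref{rees} and Theorem~\ref{groups}.

If an idempotent $e$ lay outside $K$, then $e$ and an idempotent of $eKe$ would form a two-element semilattice, contrary to Proposition~\ref{semilattice}. Hence the finite semigroup $S/K$ is nilpotent, and $S^m=K$ for some $m$. Proposition~\ref{nil}, applied to $S/S^3$, gives $S^2=S^3$. Thus $S^2=K$.

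Recall that $kt\mathrel{\ar}k$ for all $k\in K$ and $t\in S$. We claim that
\begin{equation}\label{Rclass}
ab\mathrel{\ar}a^2\qquad(a,b\in S).
\end{equation}
Suppose that this fails for some $a,b$. Then $a\notin K$, and $K$ has at least two $\ar$-classes. Consider an identity $u=v$ of $S$. If one side is a single variable, substitute $a$ for that variable and elements of $K$ for the others. Since $a\notin S^2$, the other side is the same variable.

Otherwise both words have length at least 2. The value of each is then $\ar$-related to the value of its prefix of length 2. Substituting elements from different $\ar$-classes of $K$ shows that $u$ and $v$ have the same first letter, say $x$. Suppose that their second letters $y$ and $z$ differ, where without loss of generality $z\neq x$. Substituting $a$ for $x$ and $y$, and $b$ for $z$, gives $a^2\mathrel{\ar}ab$, a contradiction.

Thus every identity of $S$ is a consequence of $xyz=xy$. So every semigroup satisfying $xyz=xy$ is a $\V$-semigroup, contrary to Proposition~\ref{prefix}. This proves \eqref{Rclass}, and dually $ab\mathrel{\el}b^2$ for all $a,b\in S$.

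For $a\in S$, let $e$ be the idempotent power of $a$, and put $a^*=ea=ae\in K$. Since $e\in aS$, \eqref{Rclass} gives $e\mathrel{\ar}ab$ for every $b$. Hence $ab=eab=a^*b$. Dually $cb=cb^*$ for all $b,c\in S$, and so $ab=a^*b^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{decidable} shows that (4) implies (3). There are only countably many decidable theories, and an \ale\ semigroup is determined by its theory, so (3) implies (2). Clearly (2) implies (1).

Assume (1), so that Lemma~\ref{structure} applies. If $S=S^2$ for every $S\in\V$, then $\V$ consists of rectangular abelian groups. Otherwise some $S/S^2$ is non-trivial, and $N_2\in\V$. By Proposition~\ref{inflation}, all groups in $\V$ are trivial, and either all its right zero semigroups or all its left zero semigroups are trivial. In the first case the minimum ideal of each $S\in\V$ is a left zero semigroup. Then $ab=a^*b^*=a^*$ for all $a,b\in S$, so $\V$ satisfies $xy=xz$. The second case is dual.
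\end{proof}

For varieties in richer signatures the answer is shorter.

\begin{corollary}
Let $\mathcal{V}$ be a variety of groups, of monoids or of inverse semigroups. If every finite member of $\mathcal{V}$ is an abelian group, then the \ale\ members of $\mathcal{V}$ are its countable abelian groups of finite exponent. Otherwise $\mathcal{V}$ has $2^{\aleph_0}$ non-isomorphic \ale\ members.
\end{corollary}

\begin{proof}
In each of these signatures the isomorphisms are just the semigroup isomorphisms. The first statement follows from local finiteness and Proposition~\ref{tame1}. A finite monoid or inverse semigroup which is not a group has a two-element semilattice as a subalgebra. In that case $\mathcal{V}$ contains the semilattices of Proposition~\ref{semilattice}, each of which has an identity. If instead $\mathcal{V}$ contains a non-abelian finite group, we apply Theorem~\ref{groups}.
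\end{proof}

\section{Semiprimitive rings and extensions of Boolean powers}\label{sec:last}

The structure theories of \ale\ rings and groups both separate nilpotent parts from the rest. Baldwin and Rose \cite{BR} study a ring through its Jacobson radical and its semiprimitive quotient. In the commutative unital case that quotient is classified in \cite{MR}. Wilson \cite{Wilson} and Apps \cite{Apps} study a group through a characteristic series, whose factors are $p$-groups and Boolean powers of finite simple groups. A recent account of both approaches is given in \cite{dE}. Our last result shows that continuum many examples remain when the nilpotent parts are absent.

Let $\Omega$ be the Cantor space, and fix a point $o\in\Omega$. Then $Y=X\times\Omega$ is a Cantor space, and we identify $X$ with its closed nowhere dense subset $X\times\{o\}$. Let $\Psi$ be the group of homeomorphisms of $Y$ which restrict on $X$ to elements of $\Phi$. We use the theorem of Knaster and Reichbach \cite{KR} that any homeomorphism between closed nowhere dense subsets of two Cantor spaces extends to a homeomorphism of those spaces.

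\begin{lemma}\label{psi}
For each finite set $T$, the group $\Psi$ has finitely many orbits on $\C(Y,T)$.
\end{lemma}

\begin{proof}
Suppose that $c,c'\in\C(Y,T)$ have the same image, and that $c|_X=c'\phi$ for some $\phi\in\Phi$. For each $t$ in the image, $c^{-1}(t)$ and $c'^{-1}(t)$ are Cantor spaces, and $\phi$ restricts to a homeomorphism between their intersections with $X$. Extending each of these restrictions gives $\psi\in\Psi$ with $c=c'\psi$. The result now follows from Proposition~\ref{oligo}.
\end{proof}

\begin{theorem}
\begin{enumerate}
\item There are $2^{\aleph_0}$ non-isomorphic \ale\ unital rings which are subdirect powers of $M_2(\mathbb{F}_2)$, and hence semiprimitive.
\item There are $2^{\aleph_0}$ non-isomorphic \ale\ groups $H$ having a characteristic subgroup $H_0$ with
\[
H_0\cong\bigoplus_{\N}\C(\Omega,\Alt(10))\quad\text{and}\quad H/H_0\cong\C(\Omega,\Alt(5)).
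\]
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two cases together. Let $(F,E)$ be $(M_2(\mathbb{F}_2),\mathbb{F}_2)$ or $(\Alt(10),\Alt(5))$. Embed $E\times E$ in $F$, as the diagonal matrices or by its action on two sets of five points. Call the zero of a ring, or the identity of a group, \emph{trivial}. Define
\[
H=\{h\in\C(Y,F):h|_X=(f,g)\text{ with }f,g\in\C(X,E)\text{ and $g$ $B_0$-measurable}\}.
\]
This is a $\Psi$-invariant subalgebra of $\C(Y,F)$, so it is \ale\ by Lemma~\ref{psi}. Evaluation at any point of the dense set $Y\setminus X$ maps $H$ onto $F$. Hence $H$ is a subdirect power of $F$.

Let $H_0$ be the kernel of restriction to $X$. The space $Y\setminus X$ is a disjoint union of countably many clopen Cantor subspaces, so $H_0\cong\bigoplus_{\N}\C(\Omega,F)$. Every permitted pair $(f,g)$ extends to $Y$ as a map independent of the coordinate in $\Omega$. Therefore
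\[
H/H_0\cong\C(X,E)\times\C(Z,E)\cong\C(\Omega,E),
\]
where the last step uses Lemma~\ref{outer}(3).

Now $H_0$ is generated by copies of $F$, which is simple and larger than $E$, while $H/H_0$ embeds in a power of $E$. So $H_0$ is the intersection of the kernels of all homomorphisms from $H$ to $E$. In particular, it is respected by isomorphisms.

For $u,v\in H$, write $u\perp v$ if $uwv=0$ for all $w\in H$ in the ring case, and if $[w^{-1}uw,v]=1$ for all $w\in H$ in the group case. This certainly holds when the supports of $u$ and $v$ are disjoint. If the supports meet then, being open, they meet at some $y\notin X$. Evaluating at $y$ shows that $u\perp v$ fails, since $F$ is a prime ring or a non-abelian simple group.

For a coset in $H/H_0$, let $s$ denote the support of its restriction $(f,g)$ to $X$. Two cosets have disjoint values of $s$ if and only if they have representatives $u,v$ with $u\perp v$: for the forward direction, use the extensions independent of $\Omega$. The map $s$ takes $H/H_0$ onto $B$, and takes the cosets with $f$ trivial onto $B_0$. As parameters we take the constant maps with values in the first copy of $E$. The cosets with $f$ trivial are exactly those which are annihilated by, or respectively commute with, the cosets of these parameters.

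By Lemma~\ref{disjoint}, $H$ with its parameters determines $(B,B_0)$, and hence $\Sigma$. The count in Corollary~\ref{encode} completes the proof.
\end{proof}

McKenzie and Valeriote \cite{MV} showed that a locally finite variety with a decidable theory decomposes into strongly abelian, affine and discriminator parts. Our results suggest that counting \ale\ members may lead to the same decomposition.

\begin{open}
Let $\mathcal{V}$ be a locally finite variety of finite signature with only countably many \ale\ members. Must $\mathcal{V}$ be the varietal product of a strongly abelian variety, an affine variety and a discriminator variety?
\end{open}

\end{document}
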